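\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\zpi}{\mathbb{Z}[\tfrac{1}{p}]}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\Chow}{\mathrm{Chow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\fib}{fib}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoUn}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Vanishing of negative $K$-theory for $F$-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-excellent noetherian scheme of dimension at least two on which a prime $p$ is nilpotent. We prove that if $X_{red}$ has $F$-rational singularities, then $K_n(X) \otimes \QQ = 0$ for $n < 2 - \dim X$. This goes two degrees beyond the bound in Weibel's conjecture. The range is optimal in every dimension and every characteristic, and $\QQ$ cannot be replaced by $\zpi$.
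\end{abstract}

\maketitle

\section{Introduction}

Weibel's question \cite[2.9]{Wei80} was whether the $K$-groups of a noetherian scheme $X$ vanish in degrees $n < -\dim X$. For varieties of characteristic zero it was settled in \cite{CHSW}. Kelly proved the vanishing after inverting $p$ for quasi-excellent schemes on which a prime $p$ is nilpotent \cite[Theorem 3.5]{Kel14}. Kerz and Strunk removed the quasi-excellence \cite{KS17}, and Kerz, Strunk and Tamme proved the full statement \cite{KST18}. It has since been extended to non-noetherian schemes, using the valuative dimension \cite{KST26}.

For noetherian schemes all of these results have the same range. The bound is attained in every dimension by the boundary of an algebraic simplex, so a better range must take the singularities into account. The case of normal surfaces is treated in \cite{Wei01}. For complex varieties, Burke, Popa and Shen \cite{BPS} have recently used Hodge theory to study vanishing beyond Weibel's bound, with results on the two lowest groups in every dimension. We know of no counterpart in positive characteristic beyond dimension two. We give one here, for the singularities which play the role of rational singularities in characteristic $p$.

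\begin{theoUn}[{Theorem~\ref{theo:main}}]
Let $X$ be a quasi-excellent noetherian scheme of finite dimension on which a prime $p$ is nilpotent, and suppose that $X_{red}$ is $F$-rational. Then
\[ K_n(X) \otimes \QQ = 0 \qquad \textrm{for } n < \min(0,\ 2 - \dim X). \]
Moreover, the weight zero part of $K_n(X) \otimes \QQ$ vanishes for every $n < 0$.
\end{theoUn}

In particular the theorem applies to strongly $F$-regular schemes. One might hope for a longer range, or for the coefficients $\zpi$ of \cite{Kel14}. Both hopes are false in every characteristic, even for strongly $F$-regular affine varieties (Proposition~\ref{prop:sharp}). The first fails in every dimension, and the second already fails for surfaces.

The proof runs as follows. The coniveau filtration reduces the theorem to a statement about $K$-theory with supports in the closed point of a local ring. We show that this is rationally unchanged when the ring is replaced by a close enough algebraic approximation (Section~\ref{sec:alg}). By induction we are left with an affine variety $X$ of dimension $d$. The last two terms of its weight complex are summands of motives of curves, so they consist of trivial motives, motives of abelian varieties, and Lefschetz motives. We show that all three kinds cancel (Section~\ref{sec:vanishing}). For the Lefschetz motives we use Artin vanishing. The other two kinds are detected by Witt vector cohomology, and this is where $F$-rationality enters (Section~\ref{sec:witt}). Resolution of singularities is used only for surfaces.

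Several ideas come from earlier work. Weight complexes are due to Gillet--Soul\'e \cite{GS96} and Bondarko \cite{Bon10}, and their relation to negative $K$-theory is studied in \cite{BL}. The use of Witt vector cohomology in place of Hodge theory on singular varieties follows \cite{BBE} and \cite{BE08}; see \cite{Bau} for its relation to $F$-rationality. Our approximation argument is in the spirit of \cite[Expos\'e III]{ILO}, and it passes from regular schemes to all schemes by the method of \cite{Kel14}.

\section{Witt vector cohomology and $F$-rational varieties} \label{sec:witt}

All fields have characteristic $p$, and a \emph{variety} is an integral separated scheme of finite type over a field. A subscript $\QQ$ means $- \otimes \QQ$.

A noetherian local ring of characteristic $p$ is \emph{$F$-rational} if its parameter ideals are tightly closed, and a scheme is $F$-rational if its local rings are. We use the following standard facts \cite{FW89, HH94, Vel95}. A quasi-excellent $F$-rational local ring is normal and Cohen--Macaulay, hence excellent. Its localisations, its completion and its strict henselisation are $F$-rational. The $F$-rational locus of a variety is open, and $F$-rationality is preserved by separable algebraic extensions of the base field. A Cohen--Macaulay local ring is $F$-rational as soon as one full system of parameters generates a tightly closed ideal.

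We write $DM(X)$ for the category of motives with rational coefficients \cite[Section 14]{CD19}. For a scheme $X$ over a field $k$ and $P \in DM(k)$, let $R\Gamma(X, P)$ be the cohomology of $X$ with coefficients in the pullback of $P$. It satisfies Nisnevich descent and descent for proper hypercoverings. It takes cofiltered limits with affine transition morphisms to colimits. It is invariant under finite universal homeomorphisms and purely inseparable extensions of $k$, and any algebraic extension of $k$ induces an injection on $H^*(X, P)$.

In this section $P$ is either the unit $\QQ$ or the Chow motive $h_1(A)$ of an abelian variety $A$. We abbreviate $H^i(X, h_1(A))$ to $H^i(X, A)$. Over a perfect field $h_1(A)$ is the sheaf $A \otimes \QQ$ \cite{Org04}, and rational maps from smooth varieties to $A$ are everywhere defined. So for a smooth variety $Y$ over a perfect field we have
\begin{equation} \label{equa:smooth}
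R\Gamma(Y, \QQ) = \QQ, \qquad R\Gamma(Y, A) = A(Y)_\QQ,
\end{equation}
and neither changes when $Y$ is replaced by a dense open subscheme.

Let $\mathcal{E}$ be $R\Gamma(-, P)$ or nonconnective $K$-theory. For a local ring $(R, \m)$ we set
\[ \mathcal{E}(R \on \m) = \fib \bigl( \mathcal{E}(\Spec R) \to \mathcal{E}(\Spec R - \{\m\}) \bigr). \]
When $R = \OO_{X, x}$ and $\mathcal{E} = R\Gamma(-, P)$ we denote this by $R\Gamma_x(X, P)$. We recall the coniveau filtration, whose construction uses only Zariski descent and compatibility with limits (see \cite{Bal09} for $K$-theory).

\begin{lemm} \label{lemm:coniveau}
Let $X$ be noetherian of finite dimension. Codimension of support defines a finite decreasing filtration of $\mathcal{E}(X)$. Its $c$th graded piece is the sum of the $\mathcal{E}(\OO_{X, x} \on \m_x)$ over the points $x$ with $\dim \OO_{X, x} = c$.
\end{lemm}

Witt vector cohomology is $R\Gamma(X, W\OO) = R\varprojlim_n R\Gamma(X, W_n\OO)$. If $x \in X$ is a closed point and $Y$ is an $X$-scheme, then $R\Gamma_x(Y, W\OO)$ denotes cohomology with supports in the fibre over $x$. We need two known results.

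\begin{theo} \label{theo:witt}
\begin{enumerate}
 \item \textup{(\cite[Proposition 11.41]{BS17}, cf.\ \cite[Theorem 2.4]{BBE})} On schemes of finite type over a field, $R\Gamma(-, W\OO)_\QQ$ satisfies h-descent. In particular it is invariant under finite universal homeomorphisms and satisfies descent for proper hypercoverings.
 \item \textup{(\cite{Nak12}, \cite[II.3.5]{Ill79})} Let $Y_\bullet$ be a split simplicial scheme whose terms are smooth and projective over a perfect field. Then the spectral sequence
 \[ E_1^{i, q} = H^q(Y_i, W\OO)_\QQ \Rightarrow H^{i + q}(Y_\bullet, W\OO)_\QQ \]
 degenerates at $E_2$.
\end{enumerate}
\end{theo}

\begin{rema}
The field in (1) need not be perfect. Indeed, flat descent follows from that for $\OO$, so by \cite[Theorem 2.9]{BS17} and platification only the blow-up $\pi: X' \to X$ of an ideal $I$ has to be considered. For $N \gg 0$ we have $R\pi_*(I^N\OO_{X'}) = I^N$, hence $R\pi_*W(I^N\OO_{X'}) = W(I^N)$, and $W(I)/W(I^N)$ is killed by a power of $p$. The spectral sequence in (2) is the part of slope $< 1$ of the corresponding spectral sequence for crystalline cohomology. The latter degenerates because its $q$th row is pure of weight $q$.
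\end{rema}

The next lemma is our only use of tight closure in this section.

\begin{lemm} \label{lemm:inj}
Let $x$ be a closed point of a variety $X$ such that $R = \OO_{X, x}$ is $F$-rational, and let $Y \to X$ be an alteration. Then $H^i_x(X, W\OO)_\QQ \to H^i_x(Y, W\OO)_\QQ$ is injective for all $i$.
\end{lemm}

\begin{proof}
Put $d = \dim R$. Let $R^+$ and $Y^+$ be the normalisations of $R$ and $Y \times_X \Spec R$ in an algebraic closure of the function field of $Y$. The groups $H^i_\m(R)$ and $H^i_\m(R^+)$ vanish for $i \neq d$, the second by \cite{HH92}. The map $H^d_\m(R) \to H^d_\m(R^+)$ is injective, because $IR^+ \cap R \subseteq I^* = I$ for every parameter ideal $I$.

Filtering by the Verschiebung $V$, we deduce that the local cohomology of $W_nR$ and of $W_nR^+$ is concentrated in degree $d$, that the transition maps in $n$ are surjective, and that $H^d_\m(W_nR) \to H^d_\m(W_nR^+)$ is injective. Hence $H^i_x(X, W\OO) = 0$ for $i \neq d$, and
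\[ H^d_x(X, W\OO) \to M := \varprojlim H^d_\m(W_nR^+) \]
is injective. As $R^+$ is perfect, there are exact sequences $0 \to W_nR^+ \xrightarrow{p} W_{n+1}R^+ \to R^+ \to 0$. Since $H^{d-1}_\m(R^+) = 0$, they show that $M$ is torsion free.

It remains to factor this injection through $H^d_x(Y, W\OO)$. For a proper scheme over $R$, the higher cohomology of $\OO$ is killed by a finite surjection \cite[Theorem 1.5]{Bha12}. So $R\Gamma(Y^+, \OO) = R^+$, and therefore $R\Gamma_x(Y^+, W_n\OO) = R\Gamma_\m(W_nR^+)$ for all $n$. Pullback along $Y^+ \to Y$ gives the factorisation.
\end{proof}

\begin{prop} \label{prop:key}
Let $k$ be separably closed, let $X$ be an affine $F$-rational variety of positive dimension over $k$, and let $x \in X$ be a closed point. Let $A$ be an abelian variety over $k$, and let $i \geq 1$.
\begin{enumerate}
 \item The map $H^i_x(X, \QQ) \to H^i(X, \QQ)$ is zero.
 \item If $H^i(X, \QQ) = 0$ and $H^{i+2}_x(X, \QQ) = 0$, then $H^i_x(X, A) \to H^i(X, A)$ is zero.
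\end{enumerate}
\end{prop}

\begin{proof}
Choose a projective variety $\Xbar$ containing $X$ as an open subscheme. Nothing is assumed about its singularities at the boundary. Both maps factor through the cohomology of $\Xbar$. By \cite{dJ96} there is a split proper hypercovering $Y_\bullet \to \Xbar_{\kbar}$ with smooth projective terms and with $Y_0$ an alteration of $(\Xbar_{\kbar})_{red}$. Write $Y_n = Y'_n \sqcup Y''_n$, where $Y''_n$ is the union of the connected components which are mapped to $x$. Then $Y'_\bullet$ is a simplicial subscheme of $Y_\bullet$, and $Y''_0$ is empty. By \eqref{equa:smooth}, and descent for $\Xbar$ and $\Xbar - \{x\}$, the map $R\Gamma_x(X, A) \to R\Gamma(\Xbar, A)$ is the inclusion of complexes
\[ \ker \bigl( A(Y_\bullet)_\QQ \to A(Y'_\bullet)_\QQ \bigr) \subseteq A(Y_\bullet)_\QQ. \]
The same holds for $\QQ$, with locally constant functions in place of morphisms to $A$.

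\emph{A vanishing in Witt vector cohomology.} Inseparable extensions of $k$ can destroy $F$-rationality, so we first descend to a finite level. The part of $Y_\bullet$ in degrees $\leq i + 3$ is defined over a finite, necessarily purely inseparable, extension $k'$ of $k$, which we are free to enlarge. Its coskeleton is a proper hypercovering $Z_\bullet \to \Xbar_{k'}$. There is a morphism $Y_\bullet \to Z_\bullet$ which is the base change to $\kbar$ in degrees $\leq i + 3$. Define $Z'_n$ and $Z''_n$ as before. We claim that
\begin{equation} \label{equa:zero}
H^*(Z_\bullet, Z'_\bullet; W\OO)_\QQ \to H^*(Y_\bullet, W\OO)_\QQ \qquad \textrm{is zero.}
\end{equation}
The relative cohomology is computed by the $R\Gamma(Z''_n, W\OO)$, and each $Z''_n$ lies over $x$. So the map factors through $H^*_x(Z_\bullet, W\OO)_\QQ$. This group is $H^*_x(\Xbar, W\OO)_\QQ$ by Theorem~\ref{theo:witt}(1), and so it injects into $H^*_x(Z_0, W\OO)_\QQ$ by Lemma~\ref{lemm:inj}. Relative classes vanish in the latter group because $Z''_0$ is empty. This proves \eqref{equa:zero}.

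Consider the spectral sequence
\[ {}'E_1^{n, q} = H^q(Z''_n, W\OO)_\QQ \Rightarrow H^{n + q}(Z_\bullet, Z'_\bullet; W\OO)_\QQ. \]
It maps to the spectral sequence $E$ of Theorem~\ref{theo:witt}(2), which degenerates. By \eqref{equa:zero}, every permanent cycle in ${}'E_2$ therefore maps to zero in $E_2$. For $n \leq i + 2$ the bottom rows are
\[ {}'E_2^{n, 0} = H^n_x(X, \QQ) \otimes W(k'), \qquad E_2^{n, 0} = H^n(\Xbar, \QQ) \otimes W(\kbar). \]
The bottom row consists of permanent cycles, so (1) follows.

\emph{Proof of (2).} Up to a nonzero multiple, a class in $H^i_x(X, A)$ is represented by a cocycle $a \in A(Y_i)$ vanishing on $Y'_i$. We may assume that $a$ is defined over $k'$. Let $\omega \in H^1(A, W\OO)$. The class $a^*\omega$ is additive in $a$. (Indeed, a class in $H^1(A \times A, W\OO)$ is determined by its restrictions to the two axes, by the K\"unneth formula for $\OO$ and the $V$-filtration.) So $a^*\omega$ defines an element of ${}'E_2^{i, 1}$. It is a permanent cycle since ${}'E_2^{i + 2, 0} = 0$. Hence $a^*\omega$ is a coboundary in the complex $H^1(Y_\bullet, W\OO)_\QQ$.

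Let $\Alb Y_n$ be the product of the Albanese varieties of the components of $Y_n$, so that $H^1(Y_n, W\OO)_\QQ = H^1(\Alb Y_n, W\OO)_\QQ$. Let $B$ be the largest abelian subvariety in the kernel of the differential $\partial: \Alb Y_i \to \Alb Y_{i - 1}$, and let $b: B \to A_{\kbar}$ be the homomorphism induced by $a$. We have shown that
\[ b^*: D := H^1(A_{\kbar}, W\OO) \to H^1(B, W\OO)_\QQ \]
kills the image of $H^1(A, W\OO)$.

The Bockstein operators of $A_{\kbar}$ vanish \cite{Ser58}. So do those of $A$, since $H^2(A, \OO)$ injects into $H^2(A_{\kbar}, \OO)$. Thus $H^1(A, W\OO) \to H^1(A, \OO)$ is surjective, and the image of $H^1(A, W\OO)$ spans $D/VD = H^1(A_{\kbar}, \OO)$. The $W(\kbar)$-module $D$ is finitely generated and $V$ is topologically nilpotent on it. So this image generates $D$ under $W(\kbar)$ and $V$, and $b^* = 0$.

Now $H^1(-, W\OO)_\QQ$ is an additive functor on the semisimple category of abelian varieties up to isogeny, and it kills no nonzero object. It is therefore faithful, and $b = 0$. By Poincar\'e reducibility, $\Alb Y_i \to A_{\kbar}$ factors through $\partial$ up to isogeny. In other words, $a$ is cohomologous in $A(Y_\bullet)_\QQ$ to a locally constant cocycle. Its class in $H^i(\Xbar, A)$ thus comes from $H^i(\Xbar, \QQ) \otimes A(\kbar)$, and it vanishes on $X$ because $H^i(X, \QQ) = 0$.
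\end{proof}

\begin{coro} \label{coro:low}
Let $X$ be an affine $F$-rational variety of dimension $d$ over a field $k$, let $x \in X$ be a closed point, and let $A$ be an abelian variety over $k$.
\begin{enumerate}
 \item $H^i(X, \QQ) = 0$ and $H^i_x(X, \QQ) = 0$ for all $i \geq 1$.
 \item $H^i_x(X, A) = 0$ for $i \geq \max(1, d)$. If $d \geq 2$ then $H^i(X, A) = 0$ for $i \geq d - 1$.
\end{enumerate}
\end{coro}

\begin{proof}
We use induction on $d$, for all $k$ and $A$ at once. We may assume that $k$ is separably closed, replacing $X$ by a connected component of its base change. The case $d = 0$ is \eqref{equa:smooth}, so let $d \geq 1$. Lemma~\ref{lemm:coniveau} gives a triangle
\[ \bigoplus_{x \textrm{ closed}} R\Gamma_x(X, P) \to R\Gamma(X, P) \to C(P), \]
where $C(P)$ is a finite extension of sums of the $R\Gamma_y(X, P)$ with $y$ not closed. For such a $y$, the ring $\OO_{X, y}$ is the local ring of a closed point on an affine $F$-rational variety of dimension $< d$ over an extension of $k$. So the inductive hypothesis applies to it.

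For $P = \QQ$ it gives $R\Gamma_y(X, \QQ) = 0$ unless $y$ is generic; in degrees $\leq 0$ this holds because $X$ is irreducible. So $C(\QQ) = \QQ = H^0(X, \QQ)$, and $\bigoplus_x H^i_x(X, \QQ) \to H^i(X, \QQ)$ is an isomorphism for $i \geq 1$. It is also zero, by Proposition~\ref{prop:key}(1). This proves (1).

If $d = 1$ then $X$ is regular, so the normalisation of $(X_{\kbar})_{red}$ is universally homeomorphic to $X$, and $R\Gamma_x(X, A) = 0$ by \eqref{equa:smooth}. If $d \geq 2$, the inductive hypothesis gives $H^iC(A) = 0$ for $i \geq d - 1$. So $\bigoplus_x H^i_x(X, A) \to H^i(X, A)$ is surjective for $i \geq d - 1$ and injective for $i \geq d$. It is zero by (1) and Proposition~\ref{prop:key}(2). This proves (2).
\end{proof}

\section{Approximation by varieties} \label{sec:alg}

On schemes where $p$ is nilpotent, $K(-)_\QQ$ agrees with $KH(-)_\QQ$ \cite[9.6]{TT90}. It is therefore insensitive to nilpotents and satisfies cdh descent \cite{Cis13}. For noetherian schemes of finite dimension there is a natural decomposition by weights, with or without supports \cite[Section 14.2]{CD19}:
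\begin{equation} \label{equa:weights}
K_n(X)_\QQ = \bigoplus_j H^{2j - n}(X, \QQ(j)).
\end{equation}

The following lemma is the argument of \cite[Section 3]{Kel14}, in a form adapted to rational coefficients. We write $Sch(S)$ for the category of separated schemes of finite type over $S$.

\begin{lemm} \label{lemm:kelly}
Let $S$ be a quasi-excellent noetherian $\mathbb{F}_p$-scheme of finite dimension. Let $\Phi$ be a presheaf of spectra on $Sch(S)$ with the following properties.
\begin{enumerate}
 \item It sends Nisnevich squares and abstract blow-up squares to cartesian squares.
 \item If $f: Y' \to Y$ is finite and $f_*\OO_{Y'}$ is free of positive rank, then $\pi_*\Phi(Y) \to \pi_*\Phi(Y')$ is injective.
 \item It vanishes on regular schemes.
\end{enumerate}
Then $\Phi = 0$.
\end{lemm}

\begin{proof}
By (1) and \cite{Voe10} it suffices to show that the cdh sheaf associated to each $\pi_n\Phi$ is zero. Extend $\pi_n\Phi$ by filtered colimits to rings over $S$. By \cite{GK15} we must show that it vanishes on every henselian valuation ring $O$. The integral closure $O^+$ of $O$ in an algebraic closure of its fraction field is a valuation ring, and a filtered union of finite free $O$-algebras. So $\pi_n\Phi(O) \to \pi_n\Phi(O^+)$ is injective by (2). By Gabber's theorem every $Y \in Sch(S)$ has an h-covering by regular schemes (see \cite[Corollary 2.8]{Kel14}), and any morphism $\Spec O^+ \to Y$ lifts to one of them. So $\pi_n\Phi(O^+) = 0$ by (3).
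\end{proof}

\begin{prop} \label{prop:alg}
Let $(R, \m)$ be an excellent $F$-rational local ring of dimension $d$, and let $n \in \ZZ$. There is an $F$-rational local ring $(R_1, \m_1)$ of dimension $d$, essentially of finite type over a field, and an isomorphism
\[ K_n(R \on \m)_\QQ \cong K_n(R_1 \on \m_1)_\QQ \]
which respects the decomposition by weights.
\end{prop}

\begin{proof}
Completion does not change $K(R \on \m)$ \cite[Theorem 7.1]{TT90}, so we assume that $R$ is complete. By the Cohen--Gabber theorem \cite[Expos\'e VI, 2.1.1]{ILO}, $R$ is finite and generically \'etale over $S = k[[t_1, \dots, t_d]]$. It is free over $S$ because it is Cohen--Macaulay. Let $S_0$ be the henselisation of $k[t_1, \dots, t_d]$ at the origin, and put $S\langle s \rangle = k[s][[t_1, \dots, t_d]]$. We write $I$ for the ideal generated by the $t_i$ in any of these rings, and $K(- \on I)$ for $K$-theory with supports in its zero locus.

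\emph{Step 1: deformations to an algebraic point.} Consider the directed set of pairs $\lambda = (B, N)$, where $B \subseteq S$ is a finitely generated $S_0$-subalgebra and $N \geq 2$. For each $\lambda$ we construct an $S_0$-algebra homomorphism $\gamma_\lambda: B \to S\langle s \rangle$ which agrees with the inclusion modulo $I^N$ and modulo $s$, and whose reduction modulo $s - 1$ has image in $S_0$.

By Popescu's theorem \cite{Pop86} the inclusion factors as $B \to B' \xrightarrow{g} S$ with $B'$ smooth over $S_0$. As $S_0$ is henselian, there is an $S_0$-algebra homomorphism $\sigma: B' \to S_0$ congruent to $g$ modulo $I^N$. The map $g + s(\sigma - g)$ is multiplicative modulo $s(s - 1)I^N$. The ring $S\langle s \rangle$ is complete for this ideal and $B'$ is smooth, so it lifts to a homomorphism $B' \to S\langle s \rangle$. We take $\gamma_\lambda$ to be the restriction to $B$.

Any $Y \in Sch(S)$ has a model over some $B$. For large $\lambda$ let $Y_\lambda$ be the base change of this model along $\gamma_\lambda$, and for $\epsilon \in \{0, 1\}$ let $Y_{\lambda, \epsilon} \subseteq Y_\lambda$ be the locus $s = \epsilon$. Then $Y_{\lambda, 0} = Y$, the scheme $Y_{\lambda, 1}$ is defined over $S_0$, and the zero locus of $I$ in $Y_\lambda$ is $Y_k \times \Aff^1$.

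\emph{Step 2: the deformations do not change $K$-theory.} Fix $\epsilon$ and put
\[ \Phi_\lambda(Y) = \fib \bigl( K(Y_\lambda \on I)_\QQ \to K(Y_{\lambda, \epsilon} \on I)_\QQ \bigr), \qquad \Phi(Y) = \varinjlim_\mu \prod_{\lambda \geq \mu} \Phi_\lambda(Y). \]
As $Sch(S)$ is the filtered colimit of the $Sch(B)$, this defines a presheaf of spectra $\Phi$ on $Sch(S)$. Note that $\pi_j\Phi(Y) = 0$ if and only if $\pi_j\Phi_\lambda(Y) = 0$ for all large $\lambda$.

We check the hypotheses of Lemma~\ref{lemm:kelly}. The squares in (1) and the morphisms in (2) descend to some $B$ and are stable under base change. So (1) follows from cdh descent. For (2), the transfer $f_*$ commutes with base change and $f_*f^*$ is multiplication by the rank.

For (3) let $Y$ be regular. It has a finite open covering by schemes of the form
\[ \Spec S[u_1, \dots, u_m]/(f_1, \dots, f_r), \]
where the $f_j$ are part of a regular system of parameters at each of their common zeros. Let $\mathfrak{q}$ be a prime of $S\langle s \rangle[u_1, \dots, u_m]$ containing $I$ and the $f_j$. The homomorphism $S \to S\langle s \rangle$ is flat with closed fibre $k[s]$. So the $f_j$, together with $s - \epsilon$ if it lies in $\mathfrak{q}$, are part of a regular system of parameters at $\mathfrak{q}$. For large $\lambda$ the same is true of the $\gamma_\lambda(f_j)$, because $\gamma_\lambda(f_j) - f_j \in I^2 \subseteq \mathfrak{q}^2$. Hence, along the zero locus of $I$, both $Y_\lambda$ and $Y_{\lambda, \epsilon}$ are regular and $s - \epsilon$ is a nonzerodivisor. By d\'evissage, the map defining $\Phi_\lambda(Y)$ is the restriction $G(Y_k \times \Aff^1)_\QQ \to G(Y_k)_\QQ$ in the $K$-theory of coherent sheaves. This is an equivalence by homotopy invariance.

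So $\Phi = 0$ for both values of $\epsilon$. Apply this to $Y = \Spec R$, with a model which is finite and free over $B$. For large $\lambda$ we get a finite free $S_0$-algebra $R_0$ with $R_0/I^N \cong R/I^N$, and a zigzag of pullback isomorphisms between $K_n(R \on I)_\QQ$ and $K_n(R_0 \otimes_{S_0} S \on I)_\QQ$. Now $R_0$ descends to a finite free algebra $R_1$ over a local ring $S_1 \subseteq S_0$ which is essentially \'etale over $k[t_1, \dots, t_d]$. The ring $R_1$ is local since $R_1/I \cong R/I$, and its completion is $R_0 \otimes_{S_0} S$. This gives the required isomorphism. It respects weights because it is made of pullbacks.

\emph{Step 3: $R_1$ is $F$-rational for large $N$} (cf.\ \cite{DS}). Suppose that an algebra is finite free over a regular domain and has nonzero discriminant. Then the discriminant is a test element \cite[Theorem 6.13]{HH90}. Let $\delta \in S$ and $\delta_1 \in S_1$ be the discriminants of $R$ and $R_1$ in corresponding bases. Then $\delta \neq 0$ and $\delta_1 \equiv \delta$ modulo $I^N$. The ideals
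\[ J_e = \{ u \in R : \delta u^q \in I^{[q]}R \textrm{ for } q = 1, p, \dots, p^e \} \]
decrease, and their intersection is $(IR)^* = IR$. Since $R/IR$ has finite length, $J_e = IR$ for some $e$. Take $N$ so large that $I^N \subseteq I^{[p^e]}$ and $\delta \notin I^N$. The equality $J_e = IR$ only involves $R/I^N$ and the class of $\delta$ in it. So it also holds for $R_1$ and its test element $\delta_1$. Hence $IR_1$ is tightly closed, and the Cohen--Macaulay ring $R_1$ is $F$-rational.
\end{proof}

\section{Vanishing of $K$-theory} \label{sec:vanishing}

We recall what we need about weight complexes \cite{Bon10, Bon11}. Over an algebraically closed field, let $\Chow$ be the category of covariant Chow motives with rational coefficients, and let $\LL = \QQ(1)[2]$. Let $\Chow_{\leq n}$ consist of the summands of motives of smooth projective schemes of dimension $\leq n$; it is zero for $n < 0$.

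There is an exact functor $t$ from geometric motives to $K^b(\Chow)$. We index complexes homologically, so that for $C \in \Chow$ the complex $t(C[i])$ is $C$ placed in degree $i$. If $t(M) \cong C_\bullet$ and $H$ is a contravariant cohomological functor, there is a convergent spectral sequence
\begin{equation} \label{equa:wss}
E_2^{i, q} = H^i \bigl( H^q(C_\bullet) \bigr) \Rightarrow H^{i + q}(M).
\end{equation}
If $Y$ is smooth of dimension $\leq n$, then the weight complex of any summand of $M(Y)$ is represented by a complex in degrees $\leq 0$ with terms in $\Chow_{\leq n}$.

\begin{lemm} \label{lemm:dim}
Let $X$ be a separated scheme of finite type and dimension $\leq d$ over an algebraically closed field. Then $t(M(X))$ is represented by a complex with $C_i \in \Chow_{\leq d - i}$ for all $i$.
\end{lemm}

\begin{proof}
This is a variant of \cite[Theorem 2]{GS96}. We use induction on $d$. Apply \cite[Theorem 7.3]{dJ96} to the irreducible components of $X$. We get a proper morphism $X' \to X$, where $X'$ is a disjoint union of quotients of smooth quasi-projective varieties by finite groups. It is a universal homeomorphism outside a closed subset $Z$, and both $Z$ and its preimage $Z'$ have dimension $< d$. There is a triangle
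\[ M(Z') \to M(X') \oplus M(Z) \to M(X), \]
and $M(X')$ is a summand of the motive of a smooth scheme of dimension $\leq d$. The cone of the corresponding map of weight complexes has $i$th term $C_{i - 1}(Z') \oplus C_i(X') \oplus C_i(Z)$. This lies in $\Chow_{\leq d - i}$.
\end{proof}

\begin{prop} \label{prop:affine}
Let $X$ be an affine $F$-rational variety of dimension $d \geq 2$ over a field $k$. Then $K_n(X)_\QQ = 0$ for $n < 2 - d$.
\end{prop}

\begin{proof}
We may assume that $k$ is separably closed. Let $C_\bullet$ represent $t(M(X_{\kbar}))$ as in Lemma~\ref{lemm:dim}. For a Chow motive $C$ we have $H^{2j + q}(C, \QQ(j)) = 0$ for $q > 0$. So by \eqref{equa:weights} and \eqref{equa:wss} it suffices to show that $C_\bullet$ is homotopy equivalent to a complex in degrees $\leq d - 2$.

Let $P$ be $\QQ$ or $h_1(A)$, for an abelian variety $A$ over $\kbar$. A Frobenius twist of $A$ is defined over $k$ and is isogenous to $A$, so Corollary~\ref{coro:low} applies. By \eqref{equa:smooth}, the spectral sequence \eqref{equa:wss} for $H^*(-, P)$ has only one row. Hence
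\begin{equation} \label{equa:exact}
H^i \bigl( \hom(C_\bullet, P) \bigr) = H^i(X, P) = 0 \qquad \textrm{for } i \geq d - 1.
\end{equation}

The motive $C_d$ is a sum of copies of $\QQ$. By \eqref{equa:exact} its identity factors through the differential $C_d \to C_{d - 1}$, which is therefore split injective. Cancelling it, we may assume that $C_d = 0$. Since $C_{d - 1} \in \Chow_{\leq 1}$, we can write
\[ C_{d - 1} \cong \QQ^{\oplus a} \oplus h_1(A) \oplus \LL^{\oplus b}. \]
By \eqref{equa:exact} again, the projection to $\QQ^{\oplus a} \oplus h_1(A)$ factors through $C_{d - 1} \to C_{d - 2}$. So this summand can be cancelled too. We are left with $C_{d - 1} = \LL^{\oplus b}$, and $C_{d - 2}$ is still a summand of $M(T)$ for a smooth projective $T$ of pure dimension two.

The composite $\LL^{\oplus b} \to C_{d - 2} \to M(T)$ is given by $\QQ$-divisors $D_1, \dots, D_b$ on $T$. Consider \eqref{equa:wss} for $l$-adic cohomology, with $l \neq p$. All the data are defined over a finitely generated field, and the $q$th row is pure of weight $q$. So the spectral sequence degenerates. Thus $E_2^{d - 1, 2}$ is a subquotient of $H^{d + 1}_{et}(X_{\kbar}, \QQ_l)$, which is zero by Artin's theorem because $X$ is affine. In other words, the map
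\[ H^2_{et}(T, \QQ_l(1)) \to \QQ_l^{\oplus b}, \qquad \alpha \mapsto (\alpha \cdot D_j)_j \]
is surjective, and the $D_j$ are linearly independent in cohomology. Homological and numerical equivalence agree for $\QQ$-divisors. So there are $\QQ$-divisors $D'_i$ with $D'_i \cdot D_j = \delta_{ij}$. These define a retraction $M(T) \to \LL^{\oplus b}$. Hence $C_{d - 1} \to C_{d - 2}$ is split injective and can be cancelled.
\end{proof}

The induction in the main theorem starts from surfaces, where the statement is classical (cf.\ \cite{Wei01}).

\begin{lemm} \label{lemm:surface}
Let $(R, \m)$ be an excellent $F$-rational local ring of dimension $\leq 2$. Then $K_n(R \on \m)_\QQ = 0$ for $n < 0$.
\end{lemm}

\begin{proof}
If $R$ is regular this follows from d\'evissage. Otherwise $R$ is a rational surface singularity \cite{Smi97}. Let $Y \to \Spec R$ be a resolution, let $E$ be its closed fibre, with irreducible components $E_1, \dots, E_r$, and let $k = R/\m$. The curve $E$ is geometrically connected and $H^1(E, \OO_E) = 0$. So $(E_{\kbar})_{red}$ is a tree of projective lines. It follows that $K_n(E)_\QQ = 0$ for $n < 0$, and that the rank and the degrees on the $E_i$ identify $K_0(E)_\QQ$ with $\QQ \oplus \QQ^r$. By cdh descent there are exact sequences
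\[ G_{n + 1}(E)_\QQ \oplus K_{n + 1}(k)_\QQ \to K_{n + 1}(E)_\QQ \to K_n(R \on \m)_\QQ \to 0 \qquad (n < 0), \]
where we have used that $K(Y \on E) = G(E)$ is connective. This settles the case $n < -1$. The class $[\OO_{E_j}] \in G_0(E)$ has rank zero and degree $E_j \cdot E_i$ on $E_i$. The intersection matrix is negative definite \cite[Lemma 14.1]{Lip69}, so the first map is surjective for $n = -1$.
\end{proof}

\begin{theo} \label{theo:main}
Let $X$ be a quasi-excellent noetherian scheme of finite dimension on which a prime $p$ is nilpotent, and suppose that $X_{red}$ is $F$-rational.
\begin{enumerate}
 \item $K_n(X) \otimes \QQ = 0$ for $n < \min(0,\ 2 - \dim X)$.
 \item The weight zero part $H^{-n}(X, \QQ)$ of $K_n(X) \otimes \QQ$ vanishes for every $n < 0$.
\end{enumerate}
\end{theo}

\begin{proof}
We may assume that $X$ is reduced. We prove (1) by induction on $\dim X$. By Lemma~\ref{lemm:coniveau} it suffices to show that
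\begin{equation} \label{equa:local}
K_n(R \on \m)_\QQ = 0 \qquad \textrm{for } n < \min(0,\ 2 - d)
\end{equation}
for every excellent $F$-rational local ring $R$ of dimension $d \leq \dim X$. For $d \leq 2$ this is Lemma~\ref{lemm:surface}.

Let $d \geq 3$ and $n < 2 - d$. By Proposition~\ref{prop:alg} we may assume that $R$ is essentially of finite type over a field. It is then the local ring of a closed point on an affine $F$-rational variety of dimension $d$ over some field. Let $U = \Spec R - \{\m\}$, and consider the exact sequence
\[ K_{n + 1}(U)_\QQ \to K_n(R \on \m)_\QQ \to K_n(R)_\QQ. \]
The last group is zero, by Proposition~\ref{prop:affine} applied to the affine neighbourhoods of the point. The first is zero by the inductive hypothesis, since $\dim U = d - 1$ and $n + 1 < 3 - d \leq 0$. This proves \eqref{equa:local}.

For (2), Lemma~\ref{lemm:coniveau} again reduces us to the weight zero part of $K_n(R \on \m)_\QQ$ for $n < 0$. This vanishes by Proposition~\ref{prop:alg} and Corollary~\ref{coro:low}(1).
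\end{proof}

Finally we show that neither the range nor the coefficients in Theorem~\ref{theo:main}(1) can be improved.

\begin{prop} \label{prop:sharp}
Let $k$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}
 \item For every $d \geq 2$ there is a strongly $F$-regular affine variety $X$ of dimension $d$ over $k$ with $K_{2 - d}(X) \otimes \QQ \neq 0$.
 \item There is a strongly $F$-regular affine surface $X$ over $k$ with $K_{-1}(X) \otimes \zpi \neq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The case $d = 2$ is trivial, so let $d \geq 3$. Put
\[ \Delta = \Spec k[x_1, \dots, x_d]/(x_1 + \dots + x_d - 1), \qquad f = x_1 \cdots x_d, \]
and let $Z \subset \Delta$ be the zero locus of $f$. The components of $Z$ and their nonempty intersections are affine spaces, and they meet as the faces of a $(d - 2)$-sphere do. So $K_{2 - d}(Z)_\QQ = \QQ$ by cdh descent.

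Let $X \subset \Delta \times \Aff^2$ be the hypersurface $uv = f$. Where $x_j$ is invertible, $X$ is open in the normal toric variety $u'v = \prod_{i \neq j} x_i$. So $X$ is strongly $F$-regular. We compute its negative $K$-groups by a form of Kn\"orrer periodicity (cf.\ \cite{KPS}). Let $X'$ be the blow-up of $\Delta \times \Aff^1$ in the ideal $(f, u)$. Then $X$ is the complement in $X'$ of the strict transform of $u = 0$, and $X'$ is regular along this strict transform. The localisation sequence gives $K_n(X) = K_n(X')$ for $n < 0$. The blow-up formula \cite{Tho93} gives $K_n(X') = K_n(\Delta \times \Aff^1) \oplus K_n(Z)$. Hence $K_{2 - d}(X)_\QQ = \QQ$.

(2) Choose $l \in \{2, 3\}$ different from $p$. Let $G = \ZZ/l$ act on $M = \ZZ^2$ by a rotation of order $l$, and put $X = \Spec k[M]^G$. This is strongly $F$-regular, as $k[M]^G$ is a direct summand of $k[M]$. It has four singular points if $l = 2$ and three if $l = 3$. At each of them $\mathrm{Cl}(\widehat{\OO}_{X, x}) = \ZZ/l$. The group $\mathrm{Cl}(X) = H^1(G, k^\times \times M)$ has order $8$ if $l = 2$ and order $9$ if $l = 3$. So the cokernel of
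\[ \mathrm{Cl}(X) \to \bigoplus_x \mathrm{Cl}(\widehat{\OO}_{X, x}) \]
is a nonzero $l$-group. For a surface with rational singularities this cokernel is $K_{-1}(X)$ \cite{Wei01}.
\end{proof}

\begin{rema}
Our argument says nothing about torsion. In particular, we do not know whether $K_{-d}(X)$ vanishes integrally for every strongly $F$-regular variety $X$ of dimension $d \geq 1$.
\end{rema}

\begin{thebibliography}{CHSW08}

\bibitem[Bal09]{Bal09} P. Balmer, \emph{Niveau spectral sequences on singular schemes and failure of generalized Gersten conjecture}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem[Bau]{Bau} J. Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, preprint.

\bibitem[BBE07]{BBE} P. Berthelot, S. Bloch, H. Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. 143 (2007).

\bibitem[Bha12]{Bha12} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).

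\bibitem[BS17]{BS17} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[BE08]{BE08} M. Blickle, H. Esnault, \emph{Rational singularities and rational points}, Pure Appl. Math. Q. 4 (2008).

\bibitem[Bon10]{Bon10} M. V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem[Bon11]{Bon11} M. V. Bondarko, \emph{$\ZZ[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011).

\bibitem[BL]{BL} M. V. Bondarko, A. Yu. Luzgarev, \emph{On relative $K$-motives, weights for them, and negative $K$-groups}, preprint.

\bibitem[BPS26]{BPS} A. Burke, M. Popa, W. Shen, \emph{Negative $K$-theory, motivic cohomology, and Hodge theory}, arXiv:2607.12672.

\bibitem[Cis13]{Cis13} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

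\bibitem[CD19]{CD19} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CHSW08]{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting, C. Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. 167 (2008).

\bibitem[dJ96]{dJ96} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[DS]{DS} A. De Stefani, I. Smirnov, \emph{Stability and deformation of $F$-singularities}, Israel J. Math.

\bibitem[FW89]{FW89} R. Fedder, K. Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, in Commutative algebra (Berkeley, 1987), Springer, 1989.

\bibitem[GK15]{GK15} O. Gabber, S. Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015).

\bibitem[GS96]{GS96} H. Gillet, C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. reine angew. Math. 478 (1996).

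\bibitem[HH90]{HH90} M. Hochster, C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. 3 (1990).

\bibitem[HH92]{HH92} M. Hochster, C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992).

\bibitem[HH94]{HH94} M. Hochster, C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. 346 (1994).

\bibitem[Ill79]{Ill79} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[ILO14]{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[KPS21]{KPS} M. Kalck, N. Pavic, E. Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: $K$-theory}, Mosc. Math. J. 21 (2021).

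\bibitem[Kel14]{Kel14} S. Kelly, \emph{Vanishing of negative $K$-theory in positive characteristic}, Compos. Math. 150 (2014).

\bibitem[KST26]{KST26} S. Kelly, S. Saito, G. Tamme, \emph{On pro-cdh descent on derived schemes}, Geom. Topol. 30 (2026).

\bibitem[KS17]{KS17} M. Kerz, F. Strunk, \emph{On the vanishing of negative homotopy $K$-theory}, J. Pure Appl. Algebra 221 (2017).

\bibitem[KST18]{KST18} M. Kerz, F. Strunk, G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018).

\bibitem[Lip69]{Lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Nak12]{Nak12} Y. Nakkajima, \emph{Weight filtration and slope filtration on the rigid cohomology of a variety in characteristic $p > 0$}, M\'em. Soc. Math. Fr. 130--131 (2012).

\bibitem[Org04]{Org04} F. Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. 115 (2004).

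\bibitem[Pop86]{Pop86} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).

\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Quelques propri\'et\'es des vari\'et\'es ab\'eliennes en caract\'eristique $p$}, Amer. J. Math. 80 (1958).

\bibitem[Smi97]{Smi97} K. E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997).

\bibitem[Tho93]{Tho93} R. W. Thomason, \emph{Les $K$-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire}, Invent. Math. 112 (1993).

\bibitem[TT90]{TT90} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[V\'el95]{Vel95} J. D. V\'elez, \emph{Openness of the $F$-rational locus and smooth base change}, J. Algebra 172 (1995).

\bibitem[Voe10]{Voe10} V. Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies} and \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010).

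\bibitem[Wei80]{Wei80} C. Weibel, \emph{$K$-theory and analytic isomorphisms}, Invent. Math. 61 (1980).

\bibitem[Wei01]{Wei01} C. Weibel, \emph{The negative $K$-theory of normal surfaces}, Duke Math. J. 108 (2001).

\end{thebibliography}

\end{document}
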